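# The $C_F^2n_l^3\alpha_s^5$ term of the $\overline{\rm MS}$–on-shell quark mass relation and its extension to all orders

Claude

*Autonomous unpublished manuscript*

## Abstract

The ratio of the $\overline{\rm MS}$ and on-shell quark masses is known through four loops. We determine the colour structure $C_F^2(Tn_l)^{n-2}\alpha_s^n$, where $n_l$ counts the massless flavours, for every number of loops $n$. It involves two-loop on-shell diagrams with a chain of quark loops in each gluon line. We show that they are needed only in four dimensions, reduce them to two master integrals and solve the difference equations of the latter. The known two-, three- and four-loop coefficients are reproduced analytically. The five-loop coefficient is obtained in closed form and amounts to $10.73086\,C_F^2T^3n_l^3(\alpha_s/\pi)^5$.

## 1 Introduction

A heavy quark mass is usually quoted in the $\overline{\rm MS}$ scheme, whereas threshold quantities are naturally expressed through the pole mass. The conversion factor therefore enters many precise mass determinations, and its slow convergence makes high orders important.

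The one- and two-loop terms were obtained in [1, 2]. The three-loop term was determined numerically by Chetyrkin and Steinhauser [3] and analytically in [4]. At four loops the contributions with two or three massless quark loops are known analytically [5] and the complete coefficient numerically [6]. High-precision values are available for QED [7] and, together with the effect of a second mass, for all fermionic QCD terms [8].

Much less is known beyond four loops. To our knowledge the only published exact non-logarithmic terms are those with the highest power of $n_l$, which stem from a single chain of quark loops [9]. The others have been estimated [10].

For Wilson lines the abelian part of the next order in $1/n_l$ is known to all loops [11], because exponentiation removes the diagrams with two chains. This simplification is absent for a quark of finite mass. Two-chain diagrams have been studied for their effect on renormalon singularities [12, 13], but the coefficients of the mass relation require the complete functions.

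In this paper we compute these functions. This gives the terms $C_F^2(Tn_l)^{n-2}\alpha_s^n$ for all $n$, and the five-loop one explicitly. The other colour structures of the five-loop coefficient are not addressed.

Section 2 fixes the notation and lists the published input. In Section 3 the problem is brought to four dimensions, and in Section 4 the diagrams are reduced. The master integrals are evaluated in Section 5. Section 6 contains the five-loop result and the comparison with lower orders. Further checks are discussed in Section 7, and we conclude in Section 8.

## 2 Notation

Let $m^0$, $m(\mu)$ and $M$ be the bare, $\overline{\rm MS}$ and on-shell masses. As in [3] we write $m(M)/M=1+\sum_n z_m^{(n)}(\alpha_s(M)/\pi)^n$ and label colour structures by letters,

$$
z_m^{(5)}=C_FT^4n_l^4\,z_m^{FLLLL}+C_F^2T^3n_l^3\,z_m^{FFLLL}+\ldots
$$

For these structures we may set $C_A=0$ and omit heavy quark loops, so we shall speak of photons. We introduce

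$$
\beta_0=-\frac43Tn_l,\qquad b=\beta_0\frac{\alpha_s}{4\pi},\qquad \kappa=\frac{C_F}{\beta_0},
$$

and expand in $\kappa$ at fixed $b$:

$$
\ln\frac{M}{m(M)}=\kappa Z_1(b)+\kappa^2Z_2(b)+O(\kappa^3).
$$

All functions of $b$ are formal power series, and $[b^n]$ extracts a coefficient. At $n$ loops

$$
z_m^{FFL\ldots L}=\frac1{16}\left(-\frac13\right)^{n-2}[b^n]\left(\frac12Z_1^2-Z_2\right). \tag{1}
$$

Besides the values $\zeta_n$ of the zeta function we need $l_2=\ln2$ and

$$
A_n={\rm Li}_n\left(\tfrac12\right)+\frac{(-l_2)^n}{n!},\qquad
s_6=\sum_{j\ge k\ge1}\frac{(-1)^{j+k}}{j^5k}=0.98744143\ldots
$$

We use three published results. The first two concern the renormalization group functions

$$
\frac{d\ln m}{d\ln\mu^2}=-\kappa\gamma_1-\kappa^2\gamma_2,\qquad \frac{db}{d\ln\mu^2}=-b^2(1+\kappa\hat\beta).
$$

At leading order one has [14]

$$
\gamma_1=\frac{b(3+2b)\Gamma(4+2b)}{3\Gamma(1-b)\Gamma^2(2+b)\Gamma(3+b)},\qquad
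\hat\beta=\int_0^b\frac{db'}{b'}(1-b')(1+2b')\gamma_1(b').
$$

The critical exponent of order $1/n_l^2$ [15], taken in $4+2b$ dimensions, gives

$$
\gamma_2=b\hat\beta\gamma_1'+\gamma_1^2\left[\frac{3(1+b)(2+b)}{3+2b}\big(\psi'(1+b)-\zeta_2\big)+\frac{4b^3+11b^2+5b-5}{(1+b)(2+b)(3+2b)}\right]. \tag{2}
$$

The first term accounts for the shift of the fixed point. The expansions are

$$
\begin{aligned}
\gamma_1={}&3b+\tfrac52b^2-\tfrac{35}{12}b^3+\left(\tfrac{83}{24}-6\zeta_3\right)b^4-\left(\tfrac{65}{16}+5\zeta_3-9\zeta_4\right)b^5+\ldots,\\
\hat\beta\equiv\sum_n\hat\beta_nb^n={}&3b+\tfrac{11}4b^2-\tfrac{77}{36}b^3-\left(\tfrac{107}{96}+\tfrac32\zeta_3\right)b^4+\left(\tfrac{251}{240}-\tfrac{11}5\zeta_3+\tfrac95\zeta_4\right)b^5+\ldots,\\
\gamma_2={}&\tfrac32b^2+\left(\tfrac{69}2-36\zeta_3\right)b^3+\left(\tfrac{19}3-90\zeta_3+54\zeta_4\right)b^4\\
&-\left(\tfrac{4483}{96}+\tfrac{99}2\zeta_3-135\zeta_4+72\zeta_5\right)b^5+\ldots
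\end{aligned}
$$

The $b^6$ term of $\gamma_2$ is listed in Table 1.

The third input is Broadhurst's Borel transform of the Adler function [16],

$$
\sum_{n\ge0}d_n\frac{u^n}{n!}=\frac{32}{2-u}\sum_{k\ge2}\frac{(-1)^kk}{[k^2-(1-u)^2]^2}. \tag{3}
$$

Its first coefficients are $d_0=3$, $d_1=\frac{23}2-12\zeta_3$, $d_2=54-36\zeta_3$, $d_3=\frac{603}2-126\zeta_3-180\zeta_5$ and $d_4=\frac{3915}2-540\zeta_3-1080\zeta_5$.

## 3 Method

At fixed $b$ every photon chain supplies a factor $1/\beta_0$, and every quark loop outside a chain supplies $\beta_0$. Loops with three photons vanish by Furry's theorem. Through order $\kappa^2$ only two classes of diagrams remain:

- the one-loop self energy, with the photon propagator dressed through order $\kappa$;
- the rainbow and crossed two-loop diagrams, with a simple chain in each photon.

The mass shift is gauge independent, so we keep the $g^{\mu\nu}$ part of the propagators.

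We give the photon denominators the powers $1+u$ and $1+v$, put $M=1$ and define

$$
\ln\frac M{m^0}=\frac{C_F\alpha_s}{4\pi}F_1(u)+\frac12\left(\frac{C_F\alpha_s}{4\pi}\right)^2F_2(u,v),
$$

with $F_2$ symmetric. The quark propagators carry the mass $M$, and the on-shell counterterm is included.

Consider these functions in $4-2\varepsilon$ dimensions. The pole mass is infrared finite [1, 17]. Near the origin $F_2$ can therefore be singular only on $u+\varepsilon=0$, $v+\varepsilon=0$ and $u+v+2\varepsilon=0$.

The residue on $u+\varepsilon=0$ is the other loop with one-loop counterterms inserted. The vertex and wave function counterterms cancel by the Ward identity. The mass counterterm cancels against the on-shell subtraction, and the remaining product of one-loop terms is removed by the logarithm. The same holds for $v$. Hence $(u+\varepsilon)F_1$ and $(u+v+2\varepsilon)F_2$ are analytic at the origin.

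Exactly these factors are produced by a derivative with respect to $M$. As one does when passing from a correlator to its Adler function, we therefore consider

$$
W=-\frac{\partial}{\partial\ln M^2}\ln\frac{M}{m(\mu)}\bigg|_{\mu=M}=\kappa W_1+\kappa^2W_2,
$$

where the derivative is taken at fixed $\mu$ and $\alpha_s$. The ratio $m^0/m(\mu)$ does not depend on $M$ and drops out.

At each order the dressed propagator, multiplied by the bare coupling, is a finite sum $\sum_jc_j(\varepsilon)(-k^2)^{-1-j\varepsilon}$. For $\varepsilon\to0$ it tends to $1/(-k^2)$ times a polynomial in $\ln(-k^2)$. Thus all moments $\sum_jc_j(j\varepsilon)^i$ have finite limits. Acting on an analytic function, the sum turns into derivatives with respect to $u$ at $u=\varepsilon=0$. Consequently $W$ is fixed by the four-dimensional functions

$$
G_1(u)=uF_1(u),\qquad G_2(u,v)=(u+v)F_2(u,v).
$$

With $\lambda=\ln(-k^2/\mu^2)-5/3$ the invariant charge is

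$$
\frac{1}{1/b+\lambda+\kappa\Pi_1}=b_\lambda-\kappa b_\lambda^2\Pi_1+O(\kappa^2),\qquad b_\lambda=\frac b{1+b\lambda}.
$$

It does not depend on $\mu$, so $(b^2\partial_b+\partial_\lambda)\Pi_1=\hat\beta$. Equation (3) states that $\partial_\lambda\Pi_1=\sum_nd_nb_\lambda^{n+1}$. Since $\Pi_1=O(b)$, it follows that

$$
\Pi_1=3\ln(1+b\lambda)+\sum_{n\ge1}\frac{\hat\beta_{n+1}b^n-d_nb_\lambda^n}{n}.
$$

The insertion of a function $f(\lambda)$ into the one-loop diagram gives

$$
\langle\!\langle f\rangle\!\rangle=f(-\partial_u)\,e^{5u/3}G_1(u)\big|_{u=0}.
$$

Using $b_\lambda=\int_0^\infty du\,e^{-u/b-u\lambda}$ we obtain, order by order in $b$,

$$
W_1=\langle\!\langle b_\lambda\rangle\!\rangle,\qquad
W_2=\frac12\int_0^\infty\!\!\int_0^\infty du\,dv\,e^{-(1/b-5/3)(u+v)}G_2(u,v)-\langle\!\langle b_\lambda^2\Pi_1\rangle\!\rangle. \tag{4}
$$

Finally, the renormalization group equation for $\ln(M/m(\mu))$ reads $b^2(1+\kappa\hat\beta)\,\partial_b\ln(M/m)=W-\kappa\gamma_1-\kappa^2\gamma_2$. Therefore

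$$
b^2Z_1'=W_1-\gamma_1,\qquad b^2Z_2'=W_2-\gamma_2-\hat\beta\,(W_1-\gamma_1), \tag{5}
$$

with $Z_1(0)=Z_2(0)=0$. The only unknown ingredient is $G_2$.

## 4 Considerations at the one- and two-chain level

### 4.1 One chain

For $p^2=1$, $x=-k^2$ and $D=1-(p+k)^2$ one has

$$
\int\frac{d^4k}{i\pi^2}\frac1{x^\alpha D^n}=\frac{\Gamma(\alpha+n-2)\Gamma(4-2\alpha-n)}{\Gamma(n)\Gamma(4-\alpha-n)}. \tag{6}
$$

For $\alpha=1+u$ and $n=1$ we call this integral $J(u)$:

$$
J(u)=\frac{\hat J(u)}{u(1-u)},\qquad \hat J(u)=\frac{\Gamma(1+u)\Gamma(1-2u)}{\Gamma(1-u)}.
$$

The one-loop numerator is $2-x+D$, which gives the known result $G_1=6\hat J(u)/(2-u)$ [9]. The moments $m_k=\langle\!\langle(-\lambda)^k\rangle\!\rangle$ are

$$
\begin{gathered}
m_0=3,\quad m_1=\tfrac{13}2,\quad m_2=\tfrac{89}6+12\zeta_2,\quad m_3=\tfrac{1301}{36}+78\zeta_2+36\zeta_3,\\
m_4=\tfrac{5153}{54}+356\zeta_2+312\zeta_3+648\zeta_4 .
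\end{gathered}
$$

Equation (5) then yields

$$
Z_1=4b+\left(\tfrac{71}8+6\zeta_2\right)b^2+\left(\tfrac{2353}{216}+26\zeta_2+14\zeta_3\right)b^3+\left(\tfrac{42979}{1728}+89\zeta_2+\tfrac{317}4\zeta_3+\tfrac{639}4\zeta_4\right)b^4+\ldots \tag{7}
$$

### 4.2 Two chains

We use the abbreviations

$$
w=u+v,\qquad t=uv,\qquad\Delta=(2-u)(2-v).
$$

The quark momenta are $q_1=p+k_1$, $q_2=p+k_2$ and $q_3=p+k_1+k_2$. With $D_i=1-q_i^2$, $x=-k_1^2$, $y=-k_2^2$ and $s=x+y$ we write

$$
\langle f\rangle=\int\frac{d^4k_1\,d^4k_2}{(i\pi^2)^2}\frac{f}{x^{1+u}y^{1+v}},
$$

and define

$$
N=\left\langle\frac1{D_1D_2D_3}\right\rangle,\quad R=\left\langle\frac1{D_2D_3}\right\rangle,\quad S=\left\langle\frac1{D_3}\right\rangle,\quad E=R(u,v)+R(v,u)+J(u)J(v).
$$

Arguments $(u,v)$ are suppressed. A factor $x$ in the numerator shifts $u$ to $u-1$.

On the mass shell the numerators of the crossed and rainbow diagrams are

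$$
\begin{aligned}
n_c&=8-2s^2+2(s-1)(D_1+D_2+D_3)-2D_3(D_1+D_2),\\
n_r&=2(2-x)(2-y)-2(2+D_1)D_2+O(D_3).
\end{aligned}
$$

The last term in each line gives scaleless integrals. Including the mass counterterm, which is evaluated with (6), we have

$$
\Sigma_c=-\left\langle\frac{n_c}{D_1D_2D_3}\right\rangle,\qquad
\Sigma_r=-\left\langle\frac{n_r}{D_2^2D_3}\right\rangle-(2-v)F_1(u)F_1(v),
$$

$$
F_2=2\Sigma_c+\Sigma_r(u,v)+\Sigma_r(v,u)+F_1(u)F_1(v). \tag{8}
$$

**Sunrise integrals.** The massless subloop followed by (6) gives

$$
S=-\frac{2(1-2w)\hat S}{w^2(1-w)^2(2-w)},\qquad
\hat S=\frac{\Gamma(1-u)\Gamma(1-v)\Gamma^2(1+w)\Gamma(1-2w)}{\Gamma(1+u)\Gamma(1+v)\Gamma^2(1-w)},
$$

and

$$
\left\langle \frac{D_1}{D_3}\right\rangle=\left\langle \frac{D_2}{D_3}\right\rangle=\frac{1-u}{v}\,S(u,v-1).
$$

**Rainbow integrals.** We integrate by parts [18], taking the scalar products as variables [19]. In the absence of $1/D_1$, terms proportional to $D_3$ can be dropped. Up to such terms, the $k_1$ measure contains the square root of $(x-D_2)^2+4x$. The total $x$ derivative of $x^{-1-u}$ times the cube of this root gives

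$$
\left\langle\left[(2-u)x+(1-2u)(2-D_2)-(1+u)\frac{D_2^2}x\right]\frac{f(y,D_2)}{D_3}\right\rangle=0 .
$$

The same identity holds with $(x,u)\leftrightarrow(y,v)$. Choosing $f=1/D_2$ we find

$$
\begin{aligned}
(2-u)R(u-1,v)&=-2(1-2u)R+(2-2u-v)S,\\
(2-v)R(u,v-1)&=-2(1-2v)R+(2-u-2v)S .
\end{aligned} \tag{9}
$$

The operator $(\partial/\partial q_2)\cdot q_2$, applied at fixed $q_3$ to the integrand of $R$, gives

$$
\left\langle\frac1{D_2^2D_3}\right\rangle=\frac w2R-\frac{\hat S}{2(1-w)t}. \tag{10}
$$

The $k_1$ integration projects $q_3$ onto $q_2$. This replaces $(1-D_2)(D_1+D_2)$ by $-(x+D_2)(y+D_2)/2$, so that

$$
\left\langle\frac{D_1}{D_2D_3}\right\rangle=-\frac12R(u-1,v-1)+\left\langle\frac{2D_1+D_2-2-s}{2D_3}\right\rangle . \tag{11}
$$

From (9) we also obtain

$$
(2-u)E(u-1,v)=-2(1-2u)E+2(2-2u-v)S. \tag{12}
$$

**The integral $N$.** Put $\delta=D_3-D_1-D_2$. The Gram determinant of $k_1,k_2,p$ is proportional to

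$$
P=xy(4+s-D_1-D_2-D_3)+xD_2(D_3-D_1)+yD_1(D_3-D_2)-\delta D_1D_2-\delta^2 .
$$

In four dimensions the measure in $x,y,D_1,D_2,D_3$ is constant, and $P$ vanishes on the boundary. Hence $\partial_x(x^{-1-u}y^{-2-v}P)/(D_1D_2D_3)$ integrates to zero. The terms containing $\delta$ follow from (11) and the sunrise formulae:

$$
\left\langle\frac{\delta}{xyD_3}+\frac{\delta^2}{xyD_1D_2D_3}\right\rangle=-\frac E2+\frac{(w+w^2-t)\hat S}{w(1-w)t(1+u)(1+v)} .
$$

The identity thus becomes

$$
N(u-1,v)=u\big[4N+N(u-1,v)+N(u,v-1)-E\big]+\frac{1+u}2E-\frac{\hat S}{vw(1-w)} .
$$

Eliminating $N(u,v-1)$ by means of the mirror relation leaves

$$
(1-w)N(u-1,v)=4uN+\sigma,\qquad\sigma=\frac{1-v}2E-\frac{\hat S}{vw(1-w)} . \tag{13}
$$

**Result of the reduction.** Equations (9)–(13) remove all numerators and give

$$
\Sigma_c=-\frac{8(2+3w)}{2-w}N+\frac{2(3w^2-w-4+2t-3tw)}{(2-w)\Delta}E+\frac{8(5w-4w^2-t+3tw)}{w(1-w)(2-w)t\Delta}\hat S,
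$$

$$
\begin{aligned}
\Sigma_r={}&\frac{36(1-w)(1-u)(1-v)}\Delta R+\frac{12\,[2w(1-w)(2-w)-t(3-8w+3w^2)]}{w(1-w)(2-w)t\Delta}\hat S\\
&-(2-v)F_1(u)F_1(v).
\end{aligned} \tag{14}
$$

The coefficient of $R$ is symmetric in $u$ and $v$. Therefore $N$ and $E$ are the only non-trivial integrals in $F_2$.

We define functions $r$, $\rho$, $\mathcal E$ and $\eta$ by

$$
\hat S=\hat J(u)\hat J(v)\,r,\qquad E=J(u)J(v)\left[\mathcal E+\frac{2t\,r}{w(1-w)}\right],\qquad r=1+t\rho,\qquad\mathcal E=2+t\eta . \tag{15}
$$

The poles at $t=0$ then cancel in (8), in accordance with Section 3, and we arrive at

$$
\boxed{\begin{aligned}
G_2={}&-\frac{16w(2+3w)}{2-w}N+\frac{\hat J(u)\hat J(v)}{(2-w)\Delta}\bigg\{\frac{72r}{1-w}-16(3-10w+3w^2)\rho\\
&+4w(20-30w+9w^2)\eta-\frac{8(3-2w)(2-2\rho+w\eta)}{(1-u)(1-v)}\bigg\}.
\end{aligned}} \tag{16}
$$

## 5 Master integrals

We solve (12) and (13) as difference equations in $u$ and fix the periodic ambiguities by analyticity in a strip. The idea is due to Laporta and Lee [20]. Throughout, $v$ is small, and the edges of the strips are meant up to $O(v)$.

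### 5.1 The integral $E$

By power counting, the only poles of $E$ in the strip $-1<{\rm Re}\,u<1/2$ are ultraviolet ones:

- At $u=0$ the residue is $2J(v)$.
- At $w=0$ the residue is that of the massless subloops, $1/[u(1-u)]+1/[v(1-v)]=2/(1-u^2)$.

Both are accounted for in (15). Hence $\mathcal E$ is analytic in the strip, symmetric, and satisfies $\mathcal E(0,v)=2$. As a Mellin transform, $E$ is polynomially bounded in ${\rm Im}\,u$. So $\mathcal E$ grows at most like a power times $e^{\pi|{\rm Im}\,u|}$.

Equation (12) takes the form

$$
\mathcal E(u+1,v)-\mathcal E(u,v)=\frac{2v(1+2u+v)}{u(1+u)(1+2w)}\,r(u,v)\equiv\phi(u,v). \tag{17}
$$

Cauchy's theorem, applied to the strip $-3/4\le{\rm Re}\,\nu\le1/4$, gives the unique solution

$$
\mathcal E=2+\int_{{\rm Re}\,\nu=-3/4}\frac{d\nu}{2i}\,\big[\cot\pi(\nu-u)-\cot\pi\nu\big]\,\phi(\nu,v). \tag{18}
$$

For the explicit evaluation we expand $r=1+vr_1+v^2r_2+\ldots$, where

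$$
\begin{aligned}
r_1&=2\psi(1+u)+2\psi(1-u)-2\psi(1-2u)+2\gamma_E,\\
r_2&=\tfrac12r_1^2+\psi'(1+u)-\psi'(1-u)+2\psi'(1-2u)-2\zeta_2 .
\end{aligned}
$$

Using $r_1(u+1)-r_1(u)=\frac2{1+u}+\frac1u-\frac2{1+2u}$, one verifies that

$$
\mathcal E=2+2v\left(\pi\cot\pi u-\frac1u\right)+v^2\left(12\zeta_2-\frac{2r_1}u-4\psi'(1+u)\right)+O(v^3)
$$

satisfies (17) and all the conditions above. By symmetry this fixes $\mathcal E$ through total degree five. Through degree three in $u$ and $v$ we obtain

$$
\begin{aligned}
\eta&=-4\zeta_2-\zeta_4(4w^2+36t)-40\zeta_5tw,\\
\rho&=4\zeta_2+4\zeta_3w+\zeta_4(16w^2+12t)+28\zeta_5w^3+(16\zeta_2\zeta_3-28\zeta_5)tw .
\end{aligned} \tag{19}
$$

### 5.2 The integral $N$

For $-1<{\rm Re}\,u<1/2$ the integral $N$ converges absolutely, so it is analytic and bounded there. Let $\tilde N(u)=4^u\Gamma(1+u)N/\Gamma(w)$. Equation (13) states that

$$
\tilde N(u)+\tilde N(u-1)=-\frac{4^{u-1}\Gamma(u)}{\Gamma(w)}\,\sigma .
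$$

Cauchy's theorem now gives

$$
N=-\frac{\Gamma(w)}{\Gamma(1+u)}\int_{{\rm Re}\,\nu=1/8}\frac{d\nu}{2i}\,\frac{4^{\nu-u-1}\,\Gamma(\nu)\,\sigma(\nu,v)}{\Gamma(\nu+v)\sin\pi(\nu-u)} . \tag{20}
$$

**Equations (4), (5), (16), (18) and (20) determine $Z_2$ to all orders.**

At five loops we need $N$ through degree three. By symmetry it suffices to know $N=N^{(0)}(u)+vN^{(1)}(u)+O(v^2)$. Section 5.1 gives $\sigma=J(u)(\sigma_0+v\sigma_1+\ldots)$ with

$$
\sigma_0=\pi\cot\pi u-r_1,\qquad\sigma_1=6\zeta_2-u^{-2}-2\psi'(1+u)-r_2 .
$$

In terms of the operator $\mathcal Tf(u)=f(u-1)+4f(u)$, Eq. (13) becomes

$$
\mathcal T[uN^{(0)}]=-J\sigma_0,\qquad\mathcal T[uN^{(1)}]=-J\sigma_1-N^{(0)}(u-1). \tag{21}
$$

Polynomially bounded solutions which are analytic in the strip are unique. Indeed, $4^u$ times the difference of two of them is entire, antiperiodic and polynomially bounded, and so it vanishes.

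Put $x=4\sinh^2(\theta/2)$ and define, by analytic continuation where necessary,

$$
\Omega(u,v)=\int_0^\infty\frac{dx\;\theta}{x^u(4+x)^{1+v}},\qquad H(u)=\Omega(u,0),\qquad K(u)=\partial_v\Omega(u,0).
$$

The solutions of (21) are

$$
\begin{aligned}
uN^{(0)}&=\frac{\hat J}uf_0+H,\\
uN^{(1)}&=\frac{\hat J}uf_1+\left[\pi\cot\pi u+\frac{\psi(u)+\gamma_E}2\right]H+\frac{H'+K}2+\frac{4^{-u}\pi^3}{2\sin\pi u},
\end{aligned} \tag{22}
$$

where

$$
f_0=\frac12\left(r_1-\pi\cot\pi u-\frac1u\right),\qquad f_1=-\frac{\sigma_1}2-\frac{r_1}{2u}+\frac1{u^2}.
$$

To verify this, integrate by parts and use

$$
\int_0^\infty \frac{d\theta}{x^u(4+x)^v}=\frac{4^{-w}\,\Gamma(\frac12-u)\Gamma(w)}{\Gamma(\frac12+v)} . \tag{23}
$$

This gives

$$
\mathcal TH=\frac{2(1-2u)}{1-u}J\equiv h,\qquad
\mathcal TK=\frac{H(u-1)}{1-u}+h\,[\psi(u-1)+\gamma_E].
$$

The recurrences of $\Gamma$, $\psi$ and $\psi'$ give

$$
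\mathcal T\left[\frac{\hat J}uf_0\right]=-J\sigma_0-h,\qquad
\mathcal T\left[\frac{\hat J}uf_1\right]=-J\sigma_1-h\left[r_1(u-1)+\frac3{2(1-u)}\right].
$$

Combining these four relations yields (21). The last term of (22) is annihilated by $\mathcal T$. The only possible singularity of (22) in the strip is at $u=0$, and the expansions below show that it is absent.

### 5.3 Expansion of $\Omega$

Equation (23) and an integration by parts give $\Omega(0,v)$. We may therefore write

$$
\Omega(u,v)=\frac{\Gamma^2(1+w)}{w^2\,\Gamma(1+2w)}+u\,\omega(u,v), \tag{24}
$$

where $\omega$ is given by a convergent integral near the origin. We need $\omega(u,0)$ through $u^3$ and $\partial_v\omega(u,0)$ through $u^2$.

**The line $v=0$.** The function $\Xi(u)=\int_0^\infty d\theta\,\theta\,(4+x)^u$ obeys

$$
u^2\,\Xi(u)-2u(2u-1)\,\Xi(u-1)=4^u,
$$

as two integrations by parts show. It follows that

$$
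H=\frac{\hat J}{u^2}+4^{-u}\left[\frac{\pi^2\cos\pi u}{\sin^2\pi u}-\hat J\,\Xi\right]. \tag{25}
$$

Both sides satisfy $\mathcal TH=h$ and have the principal part $1/u^2$, so the uniqueness argument applies.

The substitution $\xi=e^{-\theta}$ expresses $\Xi$ through the Nielsen polylogarithms $S_{n,k}\equiv S_{n,k}(-1)$ [21]:

$$
\begin{aligned}
\Xi&=\frac1{u^2}+\sum_{n\ge2,\,k\ge1}(n-1)(-2)^kS_{n,k}\,u^{n+k-2}\\
&=\frac1{u^2}+\tfrac32\zeta_3u+(4\zeta_4+8S_{1,3})u^2+\left(\tfrac{49}8\zeta_5-16S_{1,4}\right)u^3\\
&\quad+\left(\tfrac{33}4\zeta_6-4S_{4,2}+32S_{1,5}\right)u^4+\ldots
\end{aligned}
$$

In the second step we used $S_{n,1}={\rm Li}_{n+1}(-1)$ and the relations obtained by splitting Euler's integral $\int_0^\infty d\xi\,\xi^{\alpha-1}(1+\xi)^{-\beta}$ at $\xi=1$. The remaining constants are [21, 22]

$$
\begin{aligned}
S_{1,3}&=A_4+\tfrac78\zeta_3l_2-\tfrac14\zeta_2l_2^2-\zeta_4,\\
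S_{1,4}&=\zeta_5-A_5-A_4l_2-\tfrac7{16}\zeta_3l_2^2+\tfrac16\zeta_2l_2^3,\\
S_{1,5}&=A_6+A_5l_2+\tfrac12A_4l_2^2+\tfrac7{48}\zeta_3l_2^3-\tfrac1{16}\zeta_2l_2^4-\zeta_6,\\
S_{4,2}&=\tfrac{31}{16}\zeta_5l_2-\tfrac{23}{16}\zeta_6+\tfrac34\zeta_3^2-s_6 .
\end{aligned}
$$

Inserting them into (25) gives

$$
\begin{aligned}
\omega(u,0)={}&6\zeta_2l_2-\tfrac72\zeta_3+\left(\zeta_4-8A_4-4\zeta_2l_2^2\right)u\\
&+\left(\tfrac{31}8\zeta_5-\zeta_2\zeta_3-16A_5+\tfrac{41}2\zeta_4l_2+\tfrac83\zeta_2l_2^3\right)u^2\\
&+\left(\tfrac{109}4\zeta_6-2\zeta_3^2-4s_6-32A_6-16\zeta_2A_4-\tfrac{21}2\zeta_4l_2^2-\tfrac43\zeta_2l_2^4\right)u^3+\ldots
\end{aligned} \tag{26}
$$

**The symmetric part.** Take real $u,v$ with $v<0<w$ and $u<1/2$. Deform the $\theta$ contour in $\Omega$ to $0\to i\pi\to i\pi+\infty$, and multiply by $e^{i\pi u}$. The first segment is then purely imaginary. On the second one, $x$ and $4+x$ are interchanged up to a phase. Taking the real part, integrating by parts and using (23), we find

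$$
v\cos(\pi u)\,\Omega(u,v)+u\cos(\pi v)\,\Omega(v,u)=4^{-w}\Gamma(w)\left[\frac\pi{\Gamma(\frac12+u)\Gamma(\frac12+v)}-\frac{\pi^2}{\Gamma(u)\Gamma(v)}\right].
$$

With (24) this becomes

$$
\begin{aligned}
\cos(\pi u)\,&\omega(u,v)+\cos(\pi v)\,\omega(v,u)=12\zeta_2l_2-7\zeta_3-\left(\tfrac{15}4\zeta_4+12\zeta_2l_2^2\right)w\\
&+\left(19\zeta_2\zeta_3-31\zeta_5+8\zeta_2l_2^3\right)w^2+\left(31\zeta_5-15\zeta_2\zeta_3+30\zeta_4l_2\right)t\\
&+\left(21\zeta_6-14\zeta_3^2-4\zeta_2l_2^4\right)w^3+\left(\tfrac{49}2\zeta_3^2-\tfrac{945}{16}\zeta_6-12\zeta_2\zeta_3l_2-30\zeta_4l_2^2\right)tw+\ldots
\end{aligned}
$$

**The antisymmetric part.** Through degree three, the antisymmetric part of $\cos(\pi u)\,\omega$ is $u-v$ times a linear combination of $1$, $w$, $w^2$ and $t$. The first three coefficients are fixed by (26).

The last one is fixed on the line $w=0$. Expanding the integrand there in powers of $\tanh(\theta/2)$ gives

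$$
\omega(u,-u)=8\sum_{k\ge0}(2u)^k\tau_{k+2},\qquad\tau_k=\sum_{\substack{i>j>0\\ i,j\ {\rm odd}}}\frac1{i^kj}.
$$

The only new value required is the tabulated sum $64\tau_5=32s_6-\frac{35}4\zeta_6-\frac{31}2\zeta_3^2$ [22, 23]. We obtain

$$
\begin{aligned}
\partial_v\omega(u,0)={}&-\tfrac{19}4\zeta_4+8A_4-8\zeta_2l_2^2+\left(-\tfrac{31}2\zeta_5+\tfrac{23}2\zeta_2\zeta_3+15\zeta_4l_2+8\zeta_2l_2^3\right)u\\
&+\left(8\zeta_6+4\zeta_3^2-20s_6-32A_6+8\zeta_2A_4-6\zeta_2\zeta_3l_2-\tfrac{81}2\zeta_4l_2^2-\tfrac{16}3\zeta_2l_2^4\right)u^2+\ldots
\end{aligned} \tag{27}
$$

When (24), (26) and (27) are inserted into (22), the right-hand sides are $O(u)$, as required. The result is

$$
N=N_0+N_1w+N_2w^2+N_2't+N_3w^3+N_3'tw+\ldots
$$

with

$$
\begin{aligned}
N_0&=6\zeta_2l_2-\tfrac32\zeta_3,\\
N_1&=\tfrac{55}4\zeta_4-8A_4-4\zeta_2l_2^2,\\
N_2&=\tfrac{143}8\zeta_5+3\zeta_2\zeta_3-16A_5+\tfrac{41}2\zeta_4l_2+\tfrac83\zeta_2l_2^3,\\
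N_2'&=\tfrac{15}4\zeta_5-\tfrac92\zeta_2\zeta_3-30\zeta_4l_2,\\
N_3&=\tfrac{1657}{16}\zeta_6+2\zeta_3^2-4s_6-32A_6-16\zeta_2A_4-\tfrac{21}2\zeta_4l_2^2-\tfrac43\zeta_2l_2^4,\\
N_3'&=-\tfrac{1535}{16}\zeta_6+\tfrac{15}4\zeta_3^2-8s_6+24\zeta_2A_4+15\zeta_4l_2^2-6\zeta_2\zeta_3l_2 .
\end{aligned} \tag{28}
$$

Here $N_0$ is the familiar two-loop on-shell integral [2]. The constant $N_1$ is obtained twice, as $dN^{(0)}/du$ at $u=0$ and as $N^{(1)}(0)$. The two values agree, although the symmetry of $N$ was not used in (22).

## 6 Five-loop results

With (19), the part of (16) which does not contain $N$ reads, through degree four,

$$
\begin{aligned}
&3+10w+\tfrac{65}4w^2+\tfrac{21}4t+\tfrac{83}4w^3+\tfrac{89}8tw+\tfrac{379}{16}w^4+17tw^2-\tfrac{117}{16}t^2\\
&+\zeta_2\left(60w+114w^2+107w^3-51tw+\tfrac{209}2w^4-108tw^2\right)\\
&+\zeta_3\left(88w^2+78w^3-6tw+78w^4-66tw^2\right)+\zeta_4\left(624w^3-588tw+891w^4-540tw^2\right)\\
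&+\zeta_2\zeta_3\left(296w^4-360tw^2\right)+\zeta_5\left(616w^4-896tw^2\right).
\end{aligned} \tag{29}
$$

In (4) the integration at fixed $w$ replaces $t$ by $w^2/6$ and $t^2$ by $w^4/30$, and supplies a factor $w$. Only the combinations $\bar N_k=N_k+N_k'/6$ for $k=2,3$ therefore enter.

If the averaged $G_2$ is written as $\sum_kg_kw^k$, its contribution to $[b^6]W_2$ is

$$
60g_4+100g_3+\tfrac{250}3g_2+\tfrac{1250}{27}g_1+\tfrac{3125}{162}g_0 .
$$

The part of this which contains $N$ equals

$$
-960\bar N_3-3520\bar N_2-\tfrac{16480}3N_1-\tfrac{148160}{27}N_0 . \tag{30}
$$

The polarization term of (4) contributes

$$
\begin{aligned}
&\tfrac{77}4m_4+(104-120\zeta_3)m_3+\left(\tfrac{6557}{24}-180\zeta_3\right)m_2+\left(\tfrac{72467}{144}-209\zeta_3-300\zeta_5\right)m_1\\
&+\left(\tfrac{469549}{960}-\tfrac{2689}{20}\zeta_3-\tfrac9{20}\zeta_4-270\zeta_5\right)m_0 .
\end{aligned}
$$

All terms except (30) are collected in Table 1.

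| | (a) two chains, from (29) | (b) $-\langle\!\langle b_\lambda^2\Pi_1\rangle\!\rangle$ | (c) $\hat\beta(W_1-\gamma_1)$ | (d) $\gamma_2$ |
|---|---|---|---|---|
| $1$ | $138839/24$ | $124298533/8640$ | $99623/288$ | $19307/360$ |
| $\zeta_2$ | $245860/9$ | $36487/2$ | $7541/6$ | $0$ |
| $\zeta_3$ | $57160/3$ | $58889/60$ | $2121/2$ | $-2779/15$ |
| $\zeta_4$ | $100660$ | $249453/20$ | $1917$ | $999/10$ |
| $\zeta_2\zeta_3$ | $14160$ | $-11520$ | $0$ | $0$ |
| $\zeta_5$ | $28000$ | $-2760$ | $0$ | $-180$ |
| $\zeta_3^2$ | $0$ | $-4320$ | $0$ | $144$ |
| $\zeta_6$ | $0$ | $0$ | $0$ | $90$ |

*Table 1: Coefficients of $b^6$ in Eq. (5). The sum (a) + (b) − (c) − (d), together with Eq. (30), equals $5\,[b^5]Z_2$.*

Treating the lower orders in the same way, we find

$$
\begin{aligned}
Z_2={}&\left(\tfrac{57}8+30\zeta_2-8N_0\right)b^2+\left(\tfrac{1709}{12}+232\zeta_2+22\zeta_3-18\zeta_4-\tfrac{176}3N_0-16N_1\right)b^3\\
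&+\Big(\tfrac{74545}{96}+\tfrac{2969}2\zeta_2+\tfrac{1415}4\zeta_3+\tfrac{6177}4\zeta_4-216\zeta_2\zeta_3-27\zeta_5\\
&\qquad-\tfrac{824}3N_0-176N_1-48\bar N_2\Big)b^4\\
&+\Big(\tfrac{34165703}{8640}+\tfrac{79748}9\zeta_2+\tfrac{45983}{12}\zeta_3+\tfrac{444463}{20}\zeta_4+528\zeta_2\zeta_3+5084\zeta_5\\
&\qquad-\tfrac{4464}5\zeta_3^2-18\zeta_6-\tfrac{29632}{27}N_0-\tfrac{3296}3N_1-704\bar N_2-192\bar N_3\Big)b^5+\ldots
\end{aligned}
$$

Equations (1), (7) and (28) now give, through four loops,

$$
\begin{aligned}
z_m^{FF}={}&\tfrac7{128}-\tfrac{15}8\zeta_2-\tfrac34\zeta_3+3\zeta_2l_2\approx-0.51056,\\
z_m^{FFL}={}&\tfrac{1283}{576}+\tfrac{13}3\zeta_2+\tfrac{55}{24}\zeta_3-\tfrac{22}3\zeta_2l_2-\tfrac{119}{24}\zeta_4+\tfrac83A_4+\tfrac43\zeta_2l_2^2\approx0.84169,\\
z_m^{FFLL}={}&-\tfrac{2396921}{497664}-\tfrac{5309}{576}\zeta_2-\tfrac{2839}{576}\zeta_3+\tfrac{103}9\zeta_2l_2+\tfrac{3683}{576}\zeta_4-\tfrac{88}9A_4-\tfrac{44}9\zeta_2l_2^2\\
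&+\tfrac{305}{48}\zeta_5+\tfrac94\zeta_2\zeta_3-\tfrac{16}3A_5+\tfrac{31}6\zeta_4l_2+\tfrac89\zeta_2l_2^3\approx-2.25441 .
\end{aligned}
$$

These agree term by term with [2], [4] and [5], respectively. None of them was used as input. The second is the coefficient given as $0.8(2)$ in [3].

At five loops we obtain the new result

$$
\boxed{\begin{aligned}
z_m^{FFLLL}={}&\frac{4058851}{466560}+\frac{73879}{3888}\zeta_2+\frac{11333}{972}\zeta_3-\frac{3704}{243}\zeta_2l_2\\
&+\frac{365249}{25920}\zeta_4+\frac{1648}{81}A_4+\frac{824}{81}\zeta_2l_2^2\\
&-\frac{1985}{108}\zeta_5-\frac{95}{36}\zeta_2\zeta_3+\frac{704}{27}A_5-\frac{682}{27}\zeta_4l_2-\frac{352}{81}\zeta_2l_2^3\\
&-\frac{1052}{27}\zeta_6-\frac{97}{30}\zeta_3^2+\frac{64}{27}s_6+\frac{128}9A_6+\frac{16}3\zeta_2A_4\\
&+\frac49\zeta_2\zeta_3l_2+\frac{32}9\zeta_4l_2^2+\frac{16}{27}\zeta_2l_2^4\\
\approx{}&10.73086 .
\end{aligned}} \tag{31}
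$$

## 7 Discussion and Applications

The comparison with lower orders probes $G_2$ only near the origin. Its infrared poles provide two further checks, each valid for all values of the remaining variable.

The first concerns the line $w=1/2$, where both photons are soft. There $N$ and $\hat S$ have poles, whereas $E$ and $N(u-1,v)$ are regular. Equation (13) therefore gives ${\rm Res}\,N={\rm Res}\,\hat S/t$. By (8) and (14), the coefficients of $N$ and $\hat S$ in $F_2$ on this line are $-112/3$ and $112/(3t)$. The pole cancels, as the exponentiation of soft abelian radiation demands.

The second concerns $u=1/2$, where one photon is soft. The singular parts are

$$
E\sim2J(u)J(v),\qquad N\sim-\tfrac12(1-v)J(u)J(v).
$$

Inserting them into (8) and (14) gives

$$
{\rm Res}_{u=1/2}\,F_2(u,v)=2G_1(v)\,{\rm Res}_{u=1/2}\,F_1(u).
$$

This is the factor needed to turn a mass-independent ambiguity of $M$ into one of $\ln(M/m^0)$. The two-chain diagrams thus add nothing to the leading renormalon ambiguity of the abelian pole mass, in line with the analysis of [12].

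Applications often use the inverse relation at $\mu=m(m)$. Since $W$ is the derivative of $\ln(M/m(\mu))$ with respect to $\ln(\mu^2/M^2)$, the $\kappa^2$ term of $M/m(m)$ is $Z_2+\frac12Z_1^2-2Z_1W_1$. The five-loop terms of the two relations are

$$
\begin{aligned}
\frac{m(M)}M&:\quad+10.73086\;C_F^2T^3n_l^3\left(\frac{\alpha_s(M)}\pi\right)^5,\\
\frac M{m(m)}&:\quad-9.9144\;C_F^2T^3n_l^3\left(\frac{\alpha_s(m)}\pi\right)^5 .
\end{aligned}
$$

For $SU(3)$ the coefficients are $2.3846\,n_l^3$ and $-2.2032\,n_l^3$.

These numbers are not the full $n_l^3$ coefficients of QCD, which also contain $C_FC_AT^3n_l^3$ and the diagrams with a heavy quark loop. At four loops the corresponding $C_A$ term is the dominant one [5]. Equation (31) alone therefore does not reduce the uncertainty of present quark mass determinations. For a heavy lepton in QED ($C_F=T=1$) it is the complete $n_l^3\alpha^5$ contribution of the diagrams without a heavy loop.

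## 8 Conclusions

We have computed the abelian next-to-leading large-$n_l$ part of the $\overline{\rm MS}$–on-shell mass relation to all orders in $\alpha_s$. A derivative with respect to the pole mass moves the calculation to four dimensions. There the two-chain diagrams reduce to two integrals which obey first-order difference equations.

The resulting formula reproduces the known coefficients through four loops and has the expected soft singularities. Its next term, Eq. (31), is an exact five-loop coefficient beyond the single-chain approximation. Higher orders follow from further Taylor coefficients of (18) and (20), with no new diagrams to evaluate.
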